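\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\Ut}{\widetilde{U}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\grad}{\mathop{\mathrm{grad}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Meromorphic Milnor fibrations without tameness]{Milnor fibrations of meromorphic functions without tameness}
\author{Claude}
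\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F=f/g$ be an arbitrary meromorphic germ and let $r>0$. We prove that the local Milnor fibration of $F$ at $0$ is isomorphic to the map $F/|F|$ on the part $\delta\leq|F|<r$ of a small sphere if and only if the latter is a fibration. For the truncated fibrations, compared by Bodin, Pichon and Seade under two tameness conditions, we find the exact radius up to which the comparison holds. Two examples show that a semitame germ need not have a Milnor fibration on the sphere, and that this fibration, when it exists, need not be a gluing of the two local ones.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A non-constant holomorphic germ $f:(\C^n,0)\to(\C,0)$ fibres over the circle in two ways. On a small sphere there is Milnor's fibration \cite{Mi},
\begin{equation}\label{eq:sphere}
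f/|f| : \Sp_\epsilon\setminus f^{-1}(0)\longrightarrow \Sp^1,
\end{equation}
and in the closed ball $\mathbb B_\epsilon$ there is, for $\delta\ll\epsilon$, the fibration on a tube \cite{Le},
\begin{equation}\label{eq:tube}
f:\mathbb B_\epsilon\cap f^{-1}(\Sp^1_\delta)\longrightarrow \Sp^1_\delta .
\end{equation}
A vector field which inflates the tube shows that the two are equivalent.

\bigskip

Now let $n\geq 2$, and let $f,g$ be holomorphic on a neighbourhood $U$ of $0$ in $\C^n$, vanishing at $0$ and without common factors. The quotient $F=f/g$ maps $U\setminus I$ to $\C P^1$, where $I=\{f=g=0\}$. Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM1,GLM2} showed that $F$ always has local fibrations $\phi_0$ and $\phi_\infty$ of type \eqref{eq:tube}; see also \cite{Ti}. The analogue of \eqref{eq:sphere} is the \emph{Milnor map}
$$
\Phi_F=F/|F|:\Sp_\epsilon\setminus\{fg=0\}\longrightarrow\Sp^1,
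$$
studied in \cite{BP,PS}. It is not always a fibration.

Bodin, Pichon and Seade \cite[\S5]{BPS} compared the two constructions. Their main theorem identifies a truncation $\check\phi_0$ of $\phi_0$ with the restriction of $\Phi_F$ to $\delta\leq|F|\leq r$, and they deduce that $\Phi_F$ is glued from the two local fibrations. They need two hypotheses: a semitameness condition over the disc of radius $r$, and a transversality condition along $I$ called (i)-tameness. The result appears with both hypotheses in the survey \cite{Se}, and we know of no later work removing them. The equivalence theorems of \cite{PS,ART,Ok} concern a different tube, that of the real analytic germ $f\bar g$.

In this article we make the comparison for an arbitrary germ (Theorem \ref{th:main}). For every $r$, the fibration $\phi_0$ is isomorphic to the restriction of $\Phi_F$ to $\delta\leq|F|<r$ as soon as this restriction is a fibration, a condition which is of course necessary. For $\check\phi_0$, the conclusion of \cite{BPS} holds without any hypothesis up to a radius $r_F>0$, and this range cannot be enlarged. As a consequence, the general fibre of $\Phi_F$ is always the union of the two local Milnor fibres (Corollary \ref{cor:glue}).

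Two stronger statements suggest themselves, and both are false. First, one cannot just delete (i)-tameness from the theorem of \cite{BPS}. The germ $1+y+z^2/x$ is semitame and its Milnor map is not a fibration; thus \cite[Theorem 2.6]{BP} needs an extra hypothesis when $n=3$. Secondly, for $n\geq6$ there are semitame germs for which $\Phi_F$ is a fibration, but not a gluing of the two local fibrations (Theorem \ref{th:counter}).

We control the behaviour near $I$ on a resolution of $F$, as in \cite{GLM2}. There we use a stratified form of Milnor's vector field, as is done for holomorphic functions on singular spaces (see \cite{CSS}), and we steer the inner boundary of the tube as in \cite{BPS}. To go past the bifurcation values we replace the vector field by a rigidity property of bundles with non-compact fibres.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bifurcation values and the Milnor map of $F$}
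\label{sec:bif}

By a \emph{fibration} we mean a $C^\infty$ locally trivial one. Circles centred at $0$ are identified with $\Sp^1$ by the argument. Two maps to $\Sp^1$ are \emph{isomorphic} if they differ by a diffeomorphism of their sources. The notation $0<\epsilon'\ll\delta\ll\epsilon\ll1$ means that each constant is arbitrary below a bound depending on those to its right and on the data fixed beforehand.

Let $F_\epsilon:\Sp_\epsilon\setminus\{fg=0\}\to\C^*$ be the restriction of $F$. For an interval $J\subset(0,\infty)$, possibly a point, we put
$$
A_J=\{t\in\C\mid |t|\in J\},\qquad Y_J=F_\epsilon^{-1}(A_J),\qquad \Phi_J=\Phi_F|_{Y_J}.
$$
When we say that $\Phi_J$ is a fibration, or is isomorphic to one, it is understood that the endpoints contained in $J$ are regular values of $|F_\epsilon|$, so that $Y_J$ is a manifold with boundary.

\begin{definition}
A value $c\in\C^*$ is \emph{typical on the spheres} if it has a neighbourhood over which $F_\epsilon$ is a fibration for all small $\epsilon$. The other values in $\C^*$ form the \emph{spherical bifurcation set} $B_{\Sp}$. We put
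$$r_F=\inf\{|c|\mid c\in B_{\Sp}\},$$
with $r_F=\infty$ if $B_{\Sp}$ is empty.
\end{definition}

We shall enclose $B_{\Sp}$ between two known sets. The first comes from \cite{BP,BPS}. Let $M(F)$ be the set of critical points of the restrictions of $F$ to the spheres centred at $0$. Where $F$ is finite, it is given by $\grad F(x)\in\C x$, with $\grad F=(\overline{\partial F/\partial x_i})_i$. Let $B$ be the set of limits of $F$ along sequences of $M(F)$ which tend to $0$. The germ is \emph{semitame} if $B\subset\{0,\infty\}$.

For $n\geq3$, the germ is \emph{(i)-tame} for the radius $r$ if the following holds for $0<\eta\ll\epsilon'\ll\delta\ll\epsilon\ll1$, with $\gamma=|f|^2+|g|^2$. At each $x\notin M(F)$ with $\delta\leq|F(x)|\leq r$, $\epsilon'\leq\|x\|\leq\epsilon$ and $\gamma(x)\leq\eta^2$, the vectors $x$, $\grad F(x)$ and $\grad_{\R}\gamma(x)$ are independent over $\C$. For $n=2$ nothing is required.

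\medskip

The second set comes from \cite{GLM2}. By \cite{Hi}, after shrinking $U$ there is a proper modification $\sigma:\Ut\to U$ with $\Ut$ smooth such that $E=\sigma^{-1}(\{fg=0\})$ is a divisor with simple normal crossings, $\sigma$ is an isomorphism outside $E$, and the ideals $(f,g)$ and $(x_1,\dots,x_n)$ become locally principal. Then $F\circ\sigma$ extends to a holomorphic map $\Ft:\Ut\to\C P^1$, and $E_0=\sigma^{-1}(0)$ is a union of compact components of $E$.

For $p\in\Ut$, let $T_p$ be the intersection of the tangent spaces of the components of $E$ through $p$; it is the whole tangent space if $p\notin E$. We put
$$
\Sigma=\C^*\cap\big\{\Ft(p)\mid p\in E_0,\ d\Ft|_{T_p}=0\big\}.
$$
This set consists of critical values of $\Ft$ on finitely many compact complex manifolds, so it is finite.

\begin{proposition}\label{prop:bif}
\begin{enumerate}
\item[\bf a)] One has $B\cap\C^*\subset B_{\Sp}\subset\Sigma$. In particular $B_{\Sp}$ is finite and $r_F>0$.
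\item[\bf b)] Let $c\in\C^*\setminus B$. If $(df-t\,dg)(x)\neq0$ for all $(x,t)$ near $(0,c)$ with $x\in I\setminus\{0\}$, then $c\notin B_{\Sp}$. Hence $B_{\Sp}=B\cap\C^*$ if $n=2$, or if $df\wedge dg$ has no zero on $I\setminus\{0\}$.
\item[\bf c)] Assume the hypotheses of \cite{BPS}: $B\cap A_{(0,r]}=\emptyset$ and $F$ is (i)-tame for the radius $r$. If $0<s<r$, then $F_\epsilon$ is a fibration over $A_{[s,r]}$ for small $\epsilon$. In particular $r\leq r_F$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) The first inclusion holds because a fibration is a submersion. The second is proved after Lemma \ref{lem:regular}.

b) Take a small disc $D$ around $c$, then $\epsilon$ small, and put $h_t=f-tg$. For $t\in D$, the restriction $h_t|_{\Sp_\epsilon}$ is a submersion at each of its zeros $x$. If $x\notin I$, this holds because $dh_t=g\,dF$ at $x$ and $c\notin B$. If $x\in I$, then $dh_t$ is onto, and its kernel contains the tangent space of a stratum of $I$, which is transverse to $\Sp_\epsilon$.

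So $\{(x,t)\in\Sp_\epsilon\times D\mid h_t(x)=0\}$ is a manifold, proper over $D$, along which $d(h_t|_{\Sp_\epsilon})$ has a smooth right inverse $R$. A constant field $e$ on $D$ lifts to the field $(R(g(x)e),e)$ on this manifold. The lift equals $(0,e)$ when $x\in I$, so its flow preserves $(I\cap\Sp_\epsilon)\times D$. These flows trivialize $F_\epsilon$ over $D$.

c) By b) we may assume $n\geq3$. For small $\epsilon$ the set $M(F)$ misses $Y_{[s,r]}$. On $Y_{[s,r]}$ the map $F_\epsilon$ is then a submersion, and so is $(F_\epsilon,\gamma)$ where $\gamma\leq\eta^2$. Vector fields on $A_{[s,r]}$ therefore have lifts which preserve $\gamma$ near $I$. Their trajectories cannot reach $I$, and they give local trivializations.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The local Milnor fibrations of $F$}

Let $0<\epsilon'\ll\delta\ll\epsilon\ll1$. The \emph{local Milnor fibration} of $F$ at $0$ \cite{GLM1} and its \emph{truncation} \cite{BPS} are the following restrictions of $F$:
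\begin{align*}
\phi_0&:F^{-1}(\Sp^1_\delta)\cap\mathbb B_\epsilon\longrightarrow\Sp^1_\delta,\\
\check\phi_0&:F^{-1}(\Sp^1_\delta)\cap(\mathbb B_\epsilon\setminus\mathring{\mathbb B}_{\epsilon'})\longrightarrow\Sp^1_\delta .
\end{align*}
Their fibres are written $\mathcal M_F^0$ and $\check{\mathcal M}_F^0$. Replacing $\delta$ by $1/\delta$ defines $\phi_\infty$, $\check\phi_\infty$, $\mathcal M_F^\infty$ and $\check{\mathcal M}_F^\infty$.

The \emph{inner} and \emph{outer boundaries} of a truncated fibration, or of its fibre, are the parts lying on $\Sp_{\epsilon'}$ and on $\Sp_\epsilon$. For $n\geq3$ neither is compact, since the points of $I$ are missing.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The results}

\begin{theorem}\label{th:main}
Let $f,g:(\C^n,0)\to(\C,0)$ be any holomorphic germs without common factors, let $F=f/g$, and let $0<a\leq b<\infty$.
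\begin{enumerate}
\item[\bf a)] For $0<\delta\ll\epsilon\ll1$ and every $r\in[a,b]$, the local Milnor fibration $\phi_0$ is isomorphic to $\Phi_{[\delta,r)}$ if and only if $\Phi_{[\delta,r)}$ is a fibration.
\item[\bf b)] Suppose $b<r_F$. For $0<\epsilon'\ll\delta\ll\epsilon\ll1$ and every $r\in[a,b]$, the map $\Phi_{[\delta,r]}$ is a fibration isomorphic to $\check\phi_0$. The isomorphism matches $Y_{\{r\}}$ with the inner boundary.
\item[\bf c)] The bound $r_F$ is optimal for every germ. If $a<r_F<b$, there are arbitrarily small $\epsilon$ for which one can find $r\in(a,b)$ such that $\Phi_{[\delta,r]}$ is not a fibration for any $\delta<a$.
\end{enumerate}
\end{theorem}

The theorem of \cite{BPS} is recovered through Proposition \ref{prop:bif} c); see the remark at the end of Section \ref{sec:proof}.

\begin{corollary}\label{cor:glue}
Let $F$ be any germ as above, and let $e^{i\theta}$ be different from the finitely many numbers $c/|c|$, $c\in B_{\Sp}$. For $0<\epsilon'\ll\delta\ll\epsilon\ll1$ the following hold.
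\begin{enumerate}
\item[\bf a)] The fibre of $\Phi_{[\delta,1/\delta]}$ over $e^{i\theta}$ is diffeomorphic to a union
$$\check{\mathcal M}_F^0\cup_\partial\check{\mathcal M}_F^\infty$$
along the inner boundaries, and $\mathcal M_F=\Phi_F^{-1}(e^{i\theta})$ is diffeomorphic to its interior. If $\Phi_F$ is a fibration, this describes all its fibres.
\item[\bf b)] $\chi(\mathcal M_F)=\chi(\mathcal M_F^0)+\chi(\mathcal M_F^\infty)$.
\item[\bf c)] If $B_{\Sp}=\emptyset$, then $\Phi_F$ is a fibration, and $\Phi_{[\delta,1/\delta]}$ is obtained by gluing $\check\phi_0$ and $\check\phi_\infty$ fibrewise along their inner boundaries.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of the Corollary]
Choose $r<1$ with $B_{\Sp}\subset A_{(r,1/r)}$. Theorem \ref{th:main} b), for $F$ and for $1/F$, identifies $\Phi_{[\delta,r]}$ with $\check\phi_0$ and $\Phi_{[1/r,1/\delta]}$ with $\check\phi_\infty$. For small $\epsilon$, the map $F_\epsilon$ is a fibration over the segment $[r,1/r]e^{i\theta}$. So the rest of the fibre is a product $L\times[r,1/r]$, where $L$ is the inner boundary of $\check{\mathcal M}_F^0$. By Lemma \ref{lem:regular} b) below, $F_\epsilon$ is also a fibration over $A_{(0,\delta]}$ and $A_{[1/\delta,\infty)}$. Hence $\Phi_F$ arises from $\Phi_{[\delta,1/\delta]}$ by adding open collars fibrewise. This proves a).

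The manifold $L$ is the link of $\{f=tg\}$, for some $t$ with $|t|=\delta$, minus the link of $I$. Links of complex analytic germs have Euler characteristic zero \cite{Su}. So $L$ has zero Euler characteristic with compact supports, and $\chi(L)=0$ by Poincar\'e duality. Truncation only removes an open collar from the local fibres (see the third step of Section \ref{sec:proof}). Thus b) follows from a).

For c), apply Theorem \ref{th:main} b) to $F$ and $1/F$ with $r=1$. Fibrations over $\Sp^1$ glued along a common boundary form a fibration: over an arc, two trivializations of that boundary differ by an isotopy, which is absorbed in a collar.
\end{proof}

In view of Theorem \ref{th:main} a), one may expect the conclusions of Theorem \ref{th:main} b) and Corollary \ref{cor:glue} c) to hold whenever the maps involved are fibrations. They do not.

\begin{theorem}\label{th:counter}
For each $n\geq6$ there is a semitame germ $F$ on $(\C^n,0)$ such that, for $0<\epsilon'\ll\delta\ll\epsilon\ll1$ and all $r\geq2$:
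\begin{enumerate}
\item[\bf a)] $\Phi_F$ and $\Phi_{[\delta,r]}$ are fibrations;
\item[\bf b)] the total spaces of $\Phi_{[\delta,r]}$ and $\check\phi_0$ are not homeomorphic;
\item[\bf c)] the inner boundaries of the total spaces of $\check\phi_0$ and $\check\phi_\infty$ are not homotopy equivalent, so they cannot be glued together.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:examples}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary lemmas}

The first two lemmas take place on $\Ut$. We identify $\Ut\setminus E$ with $U\setminus\{fg=0\}$ and put $\rho=\|\sigma\|^2$. The sets $\{\rho\leq\epsilon^2\}$ are compact for small $\epsilon$. Coordinates $y$ centred at $p$ are always chosen so that $E=\{y_1\cdots y_k=0\}$. A \emph{stratum} is the set of points which lie on given components of $E$ and on no other.

A smooth vector field is \emph{logarithmic} if it is tangent to all components of $E$. Such fields form a module over the smooth complex valued functions, their flows preserve $E$, and each vector of $T_p$ extends to one.

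Call $p$ \emph{regular} if $\rho(p)>0$, $\Ft(p)\in\C^*$ and
$$(d\Ft,d\rho):T_p\longrightarrow\C\times\R$$
is onto. This is an open condition. Ehresmann's argument, with logarithmic lifts, gives the following principle:
\begin{itemize}
\item[$(*)$] if all points of $\Ut$ over $C\subset\C^*\times(0,\epsilon^2]$ are regular, then the map $(F,\|\cdot\|^2)$ is a fibration over a neighbourhood of $C$.
\end{itemize}

\begin{lemma}\label{lem:regular}
\begin{enumerate}
\item[\bf a)] Let $C\subset\C^*\setminus\Sigma$ be compact. For small $\epsilon$, all points with $\Ft\in C$ and $0<\rho\leq\epsilon^2$ are regular.
\item[\bf b)] For $0<\delta\ll\epsilon\ll1$, all points with $0<|\Ft|\leq\delta$ and $\rho=\epsilon^2$ are regular.
\end{enumerate}
\end{lemma}

\begin{proof}
a) By compactness it suffices to work near a point $p\in E_0$ with $\Ft(p)\in C$. Since $d\Ft|_{T_p}\neq0$, we have $k<n$ and may take $y_n=\Ft-\Ft(p)$. The maximal ideal has become principal, so $\rho=e^{h}\prod_{i\leq k}|y_i|^{2m_i}$ with $h$ smooth and, say, $m_1>0$. The logarithmic field $\xi=(y_1,0,\dots,0)$ satisfies $d\Ft(\xi)=0$, and $d\log\rho(\xi)=2m_1+O(|y_1|)$ where $\rho>0$. Together with the constant fields in the direction of $y_n$, it gives the surjectivity.

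b) We have $d\rho|_{T_p}\neq0$ when $\rho(p)$ is small and positive. Otherwise the curve selection lemma gives an arc issuing from $E_0$, contained in one stratum apart from its origin, along which $\rho$ is positive and constant. This is absurd.

By compactness it suffices to work near a point $p$ with $\rho(p)=\epsilon^2$ and $\Ft(p)=0$. There $\Ft$ is a unit times $\prod_{i\leq k}y_i^{l_i}$ with, say, $l_1>0$. Let $\xi$ be as above, and let $\zeta$ be a constant field with $\zeta(p)\in T_p$ and $d\rho(\zeta(p))=1$. The values of $(d\log\Ft,d\rho)$ on the logarithmic fields $\xi$, $i\xi$, $\zeta$ tend at $p$ to $(l_1,0)$, $(il_1,0)$, $(\mu,1)$ for some $\mu\in\C$. These three vectors span $\C\times\R$.
\end{proof}

Part a) and $(*)$ give the inclusion $B_{\Sp}\subset\Sigma$ of Proposition \ref{prop:bif}. The next lemma is Milnor's argument \cite[\S4]{Mi}, carried out on each stratum.

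\begin{lemma}\label{lem:milnor}
There are $r_1,\epsilon_1>0$ such that at each point $p$ with $0<|\Ft(p)|\leq r_1$ and $0<\rho(p)\leq\epsilon_1^2$, some $v\in T_p$ satisfies $d\log\Ft(v)=1$ and $d\rho(v)>0$.
\end{lemma}

\begin{proof}
Consider the complex linear forms $\alpha=d\log\Ft$ and $\beta=\langle d\sigma(\cdot),\sigma(p)\rangle$ on $T_p$. We have $d\rho=2\Re\beta$. The vector $v$ exists unless $\alpha=0$, or $\beta=\lambda\alpha$ with $\Re\lambda\leq0$. In coordinates, this exception reads $\alpha\wedge\beta=0$ and $\Re\langle\beta,\alpha\rangle\leq0$. After clearing denominators, it defines a semianalytic subset of each stratum.

If the lemma is false, the curve selection lemma gives an analytic arc $p(s)$ with $p(0)\in E_0\cap\Ft^{-1}(0)$ which, for $s>0$, lies in one of these subsets and satisfies $\rho\Ft\neq0$. Write $\sigma(p(s))=x_0s^m+\cdots$ and $\Ft(p(s))=t_0s^l+\cdots$, with $x_0,t_0\neq0$ and $m,l\geq1$. Then $p'(s)\in T_{p(s)}$ and
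$$
\alpha(p'(s))=l/s+O(1),\qquad\beta(p'(s))=m\|x_0\|^2s^{2m-1}+O(s^{2m}).
$$
So $\alpha\neq0$ and $\lambda=(m/l)\|x_0\|^2s^{2m}(1+O(s))$. This has positive real part for small $s$, a contradiction.
\end{proof}

The other two lemmas are topological. Manifolds may have boundary, and an \emph{open embedding} is a diffeomorphism onto an open subset. The proof of the first one rests on an Alexander trick at infinity.

\begin{lemma}\label{lem:rigid}
Let $\Psi:Y\to\Sp^1$ be a fibration, and let $Y'\subset Y$ be an open set such that $\Psi|_{Y'}$ is a fibration. Let $M'\subset M$ be the two fibres over one point. Assume that:
\begin{enumerate}
\item the inclusion $\iota:M'\to M$ is isotopic, through open embeddings, to a diffeomorphism $j:M'\to M$;
\item there is a proper smooth function $\psi:M'\to[0,\infty)$ such that $\psi$ and $\psi|_{\partial M'}$ have no critical points outside a compact set.
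\end{enumerate}
Then $\Psi$ and $\Psi|_{Y'}$ are isomorphic.
\end{lemma}

\begin{proof}
Both fibrations are mapping tori. Let $h_s$ and $h'_s$ be flows on $Y$ and $Y'$ which cover the rotations of $\Sp^1$, and let $h$ and $h'$ be the resulting monodromies of $M$ and $M'$. The maps $h_{-s}\circ h'_s:M'\to M$, $0\leq s\leq2\pi$, are open embeddings joining $\iota$ to $h^{-1}\iota h'$. By (1), the diffeomorphism
$$d=j^{-1}h^{-1}jh'$$
of $M'$ is therefore joined to the identity by a smooth path $d_s$ of open embeddings. It suffices to join it to the identity through diffeomorphisms, for then $h'$ is isotopic to $j^{-1}hj$.

Choose $c$ larger than all critical values in (2), and put $K=\{\psi\leq c\}$. The velocity field of $d_s$ is tangent to $\partial M'$. Cut it off outside a compact neighbourhood of the track of $K$ and integrate. This gives a diffeomorphism which is isotopic to the identity and equal to $d$ on $K$. Composing with its inverse, we may assume that $d$ is the identity on $K$.

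By (2) there is a vector field tangent to $\partial M'$ along which $\psi$ has derivative $1$ on $\{\psi\geq c\}$. It is complete because $\psi$ is proper. Let $e_s$ be its flow. For $s\geq0$, the diffeomorphism $e_s\circ d\circ e_{-s}$ is the identity on $\{\psi\leq c+s\}$. On every compact set it is thus the identity for large $s$. Putting $s=\tau/(1-\tau)$, $0\leq\tau\leq1$, we obtain a smooth path of diffeomorphisms from $d$ to the identity.
\end{proof}

Let $Q$ be a point or an open interval, and let $Z\to Q\times\R$ be a submersion whose restriction to $\partial Z$ is also a submersion. Write $\theta$ for the last coordinate. Fix a compact interval $\Theta\subset\R$, and let $Z_\Theta$ be the part of $Z$ over $Q\times\Theta$.

A \emph{lift} is a vector field on $Z$ which is tangent to $\partial Z$ and projects to $\partial/\partial\theta$. It \emph{carries} $K\subset Z_\Theta$ if its trajectories through $K$ are defined over all of $\Theta$; we only consider the part of a trajectory over $\Theta$. It is \emph{complete} if it carries $Z_\Theta$, and its flow then makes $Z_\Theta$ a product with $\Theta$. A complete lift stays complete when it is modified on a compact set, since a trajectory which stops prematurely must leave every compact set for good.

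The exhaustion argument below is of the kind used by Palmeira and Meigniez; see \cite{Me}.

\begin{lemma}\label{lem:complete}
\begin{enumerate}
\item[\bf a)] If each compact subset of $Z_\Theta$ is carried by some lift, there is a complete lift.
\item[\bf b)] Suppose that $Q$ is an interval and $\partial Z=\emptyset$. If, for each $s\in Q$, the slice $Z^s$ over $\{s\}\times\R$ has a complete lift, then so does $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Interiors and frontiers are taken in $Z_\Theta$. The points carried by a lift form an open set, which the flow identifies with a product. So the trajectories through a carried compact set fill a compact set, whose frontier is again a union of trajectories.

By induction we find an exhaustion of $Z_\Theta$ by compact sets $K_i\subset\mathring K_{i+1}$, where $K_i$ is a union of trajectories of a lift $\xi_i$ which carries it. The frontiers of the $K_i$ are disjoint and form a locally finite family. A partition of unity gives a lift equal to $\xi_i$ on the frontier of $K_i$, for all $i$. Its trajectories cannot cross these frontiers, so it is complete.

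b) Let $K\subset Z_\Theta$ be compact and put $K^s=K\cap Z^s$. The condition that a given lift, or every member of a compact path of lifts, carries $K^s$ is open in $s$. A complete lift on a slice extends to a lift on $Z$. Hence there are $s_0<\dots<s_m$, with $K$ lying over $[s_0,s_m]$, and lifts $\xi_i$ carrying $K^s$ for all $s\in[s_{i-1},s_i]$.

Fix $0<i<m$. Let $\zeta$ be a lift which is complete on $Z^{s_i}$. Let $\kappa$ be a smooth function with compact support, equal to $1$ on the trajectories of $\xi_i$ and $\xi_{i+1}$ through $K^{s_i}$. Consider the polygonal path of lifts with vertices
$$
\xi_i,\qquad\kappa\xi_i+(1-\kappa)\zeta,\qquad\kappa\xi_{i+1}+(1-\kappa)\zeta,\qquad\xi_{i+1}.
$$
All its members carry $K^{s_i}$. Indeed, on the first and last edges the trajectories through $K^{s_i}$ do not change, and on the middle edge the lifts are complete on $Z^{s_i}$. So they all carry $K^s$ for $s$ near $s_i$.

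Run through this path while $s$ crosses a small interval around $s_i$, for each $i$. This gives a smooth family of lifts $\xi(s)$ such that $\xi(s)$ carries $K^s$. Lifts are tangent to the slices, so the field equal to $\xi(s)$ on $Z^s$ carries $K$. Now apply a).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

\noindent
\textbf{First step: choice of the constants.}

\begin{enumerate}
\item Choose $r_0\in(0,a)$ with $\Sigma\cap A_{(0,r_0]}=\emptyset$, and $\theta_0$ such that the ray $\R_{>0}\,e^{i\theta_0}$ misses $\Sigma$. Let $r_1<r_0$ and $\epsilon_1$ be as in Lemma \ref{lem:milnor}.
\item Let $\epsilon\leq\epsilon_1$ be small enough for Lemma \ref{lem:regular} b), and for Lemma \ref{lem:regular} a) with $C=A_{[r_1,r_0]}\cup[r_1,b]e^{i\theta_0}$. By $(*)$, the map $F_\epsilon$ is a trivial fibration over the segment $[r_1,b]e^{i\theta_0}$.
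\item Let $\delta<r_1$ be as in Lemma \ref{lem:regular} b).
\item By Lemma \ref{lem:regular} a), choose $\epsilon''<\epsilon$ such that all points with $\delta\leq|\Ft|\leq r_1$ and $0<\rho\leq(\epsilon'')^2$ are regular. Let $0<\epsilon'<\epsilon''$.
\end{enumerate}

Let $\nu:\R\to\R$ be a smooth function with $\nu'>0$ and
$$
\nu(\log\delta)=(\epsilon')^2,\qquad\nu(\log r_1)=(\epsilon'')^2,\qquad\nu(\log r_0)=\epsilon^2 .
$$
Put $\ell=\log|\Ft|$, and consider the compact subsets of $\Ut$
$$
X=\{\delta\leq|\Ft|\leq r_0,\ \nu(\ell)\leq\rho\leq\epsilon^2\},\qquad G=X\cap\{\rho=\nu(\ell)\}.
$$
All points of $G$ are regular, by (4) if $|\Ft|\leq r_1$ and by (2) otherwise.

\medskip
\noindent
\textbf{Second step: a vector field on the resolution.}

We claim that a neighbourhood of $X$ has a logarithmic field $v$ such that:
\begin{enumerate}
\item[(i)] $d\log\Ft(v)=1$;
\item[(ii)] $d\rho(v)>0$;
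\item[(iii)] $d\rho(v)=\nu'(\ell)$ near $G$.
\end{enumerate}
These conditions are convex, so it suffices to construct $v$ locally. Near a point of $G$, regularity gives three logarithmic fields whose images under $(d\log\Ft,d\rho)$ form a basis of $\C\times\R$. A combination of them satisfies (i) and (iii), hence (ii).

At a point $p\in X\setminus G$, some vector of $T_p$ satisfies (i) and (ii), by Lemma \ref{lem:milnor} if $|\Ft(p)|\leq r_1$ and by regularity otherwise. Extend it to a logarithmic field $w$. Then $v=w/d\log\Ft(w)$ works on a small neighbourhood of $p$ disjoint from $G$.

\medskip
\noindent
\textbf{Third step: the comparison for the radius $r_0$.}

Along a trajectory of $v$, the argument of $\Ft$ is constant, $\ell$ grows at unit speed, and $\rho$ increases. By (iii), no trajectory crosses $G$. Put
$$
X_0=X\cap\{|\Ft|=\delta\},\qquad X_1=X\cap\{\rho=\epsilon^2\},
$$
and note that $X\cap\{|\Ft|=r_0\}\subset X_1$. Since $X$ is compact, each trajectory in $X$ runs from one point of $X_0$ to one point of $X_1$. Both hypersurfaces are transverse to $v$, and their boundaries consist of regular points. So the flow defines a diffeomorphism $X_0\to X_1$ which preserves $E$ and the argument of $\Ft$. It maps $X_0\cap G$ onto $X_1\cap G$.

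By (i) and the regularity of the boundary points, the rotation field of the circle has a logarithmic lift to $X_0$, tangent to the boundary. This confirms that $\check\phi_0$ is a fibration. Removing $E$, we get an isomorphism
\begin{equation}\label{eq:closed}
\check\phi_0\simeq\Phi_{[\delta,r_0]}
\end{equation}
which sends the inner boundary to $Y_{\{r_0\}}$.

By the choice of $\epsilon''$ and $(*)$, the part $0<\|x\|\leq\epsilon''$ of the tube $F^{-1}(\Sp^1_\delta)$ is, over $\Sp^1_\delta$, the product of the inner boundary with $(0,\epsilon'']$. Stretching $(\epsilon',\epsilon'']$ onto $(0,\epsilon'']$ identifies $\phi_0$ with $\check\phi_0$ deprived of its inner boundary. Hence
\begin{equation}\label{eq:open}
\phi_0\simeq\Phi_{[\delta,r_0)}.
\end{equation}

\medskip
\noindent
\textbf{Fourth step: proof of b).}

If $b<r_F$, the compact annulus $A_{[r_1,b]}$ misses $B_{\Sp}$, so $F_\epsilon$ is a fibration over it for small $\epsilon$. By homotopy invariance of bundles, there is a diffeomorphism $Y_{[r_1,b]}\simeq Y_{\{r_1\}}\times[r_1,b]$ over $\Sp^1$ whose second component is $|F|$. Stretch $[r_1,r_0]$ onto $[r_1,r]$ by a diffeomorphism equal to the identity near $r_1$. This gives $\Phi_{[\delta,r_0]}\simeq\Phi_{[\delta,r]}$, and b) follows from \eqref{eq:closed}.

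\medskip
\noindent
\textbf{Fifth step: proof of a).}

The condition is clearly necessary. Suppose that $\Phi_{[\delta,r)}$ is a fibration. By \eqref{eq:open}, its restriction to the open set $Y_{[\delta,r_0)}$ is a fibration isomorphic to $\phi_0$. It remains to check the hypotheses of Lemma \ref{lem:rigid} for the fibres $M'\subset M$ over $e^{i\theta_0}$.

The map $F_\epsilon$ is trivial over $[r_1,b]e^{i\theta_0}$. Stretching $[r_1,r_0)$ progressively onto $[r_1,r)$ gives the first hypothesis.

For the second, identify $M'$ with
$$\big(\{f=\delta e^{i\theta_0}g\}\cap\mathbb B_\epsilon\big)\setminus\{g=0\}.$$
The function $\psi=|g|^{-2}$ is proper on it. The critical points of $\psi$, and those of $\psi|_{\partial M'}$, form two semianalytic sets. If one of them accumulated on $\{g=0\}$, the curve selection lemma would give an arc along which $|g|$ is positive, constant, and tends to $0$. So both sets are compact, and a) is proved.

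\medskip
\noindent
\textbf{Sixth step: proof of c).}

Suppose the contrary. Then for every small $\epsilon$ and every $r\in(a,b)$, some $\Phi_{[\delta,r]}$ is a fibration. So $r$ is a regular value of $|F_\epsilon|$, and the boundary map $\Phi_{\{r\}}$ is a fibration. In particular $F_\epsilon$ is a submersion on $Y_{(a,b)}$. Consider
$$
Z=\big\{(x,\theta)\in Y_{(a,b)}\times\R\mid\Phi_F(x)=e^{i\theta}\big\},
$$
with the submersion $(|F|,\theta):Z\to(a,b)\times\R$, and take $\Theta=[\theta_0-2\pi,\theta_0+2\pi]$.

Each slice has a complete lift, so $Z$ has one by Lemma \ref{lem:complete} b). Thus $Z_\Theta$ is the product of $\Theta$ with the part of $Z$ over $(a,b)\times\{\theta_0\}$. That part is trivial over $(a,b)$ by the first step. Hence $F_\epsilon$ is a fibration over $A_{(a,b)}$ for all small $\epsilon$. This is impossible, because the finite set $B_{\Sp}$ has an element of modulus $r_F\in(a,b)$. \qed

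\begin{remark*}
For a given $r$ and a given small $\epsilon$, the fourth step only uses that $F_\epsilon$ is a fibration over $A_{[r_1,r]}$. By Proposition \ref{prop:bif} c), it covers every case of the theorem of \cite{BPS}.
\end{remark*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two examples}
\label{sec:examples}

\begin{example}\label{ex:three}
For $c\in\{0,1\}$, consider on $\C^3$ the germ
$$F=c+y+\frac{z^2}{x},\qquad f=(c+y)x+z^2,\qquad g=x.$$
The field $(2x,0,z)$ annihilates $F$, and its hermitian product with $(x,y,z)$ is positive when $x\neq0$. So $\grad F=\lambda(x,y,z)$ forces $\lambda=0$, which contradicts $\partial F/\partial y=1$. Thus $M(F)$ has no point with $x\neq0$, and $F$ is semitame.

Let $c=0$. At the points $(x,y,0)$, the three vectors in the definition of (i)-tameness lie in the plane $z=0$, and $F=y$. Letting $x\to0$ with $|y|=\delta$, we see that $F$ is not (i)-tame for any radius. On the other hand $F$ is homogeneous of degree one, so the finite set $B_{\Sp}$ is invariant under rotations, hence empty. Theorem \ref{th:main} b) applies for all $r$, and so does Corollary \ref{cor:glue} c).

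Let $c=1$ and $\epsilon<1$. The fibre $\Phi_F^{-1}(1)$ contains the loop $(\epsilon e^{is},0,0)$, on which $F=1$ and $x$ winds once around $0$. On $\Phi_F^{-1}(-1)$, the function $z^2/x=F-1-y$ has negative real part. So along any loop in that fibre the winding number of $x$ is twice that of $z$. In a fibration over $\Sp^1$, a loop in one fibre is homotopic to a loop in any other fibre. Since $x$ does not vanish on the source, neither $\Phi_F$ nor $\Phi_{[\delta,r]}$, $\delta<1\leq r$, is a fibration.

So the assertion that semitameness makes $\Phi_F$ a fibration (\cite[Theorem 2.6]{BP}, recalled in \cite[\S2]{BPS}) fails for $n=3$. By Corollary \ref{cor:glue} c) it becomes true when $B$ is replaced by $B_{\Sp}$. By Proposition \ref{prop:bif} b) it is true as stated if $n=2$, or if $df\wedge dg$ has no zero on $I\setminus\{0\}$.
\end{example}

\begin{example}\label{ex:six}
Let $m=n-2\geq4$. Consider the polynomial
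$$P(u)=1-(1+u_3u_4)^5+u_4(u_1^2+u_2^3)$$
on $\C^m$, and the germ
$$F(x,z,w)=w+P(x/z),\qquad(x,z,w)\in\C^m\times\C\times\C.$$
Here $g=z^{10}$, and $f=z^{10}F$ equals $-x_3^5x_4^5$ on $z=0$. The field $(x,z,0)$ annihilates $F$, and $\partial F/\partial w=1$. As in Example \ref{ex:three}, it follows that $F$ is semitame.
\end{example}

We show that this germ satisfies Theorem \ref{th:counter}, using three known results.
\begin{enumerate}
\item[(A)] The surface $\Gamma=\{y_1^2+y_2^3-y_3^5=1\}\subset\C^3$ has the homotopy type of a bouquet of $2$-spheres. With $(k_1,k_2,k_3)=(2,3,5)$, one has
$$H_2(\Gamma)=\bigotimes_{j=1}^3\Z[\omega_j]/(1+\omega_j+\dots+\omega_j^{k_j-1}),$$
where $\omega_j$ is induced by multiplying $y_j$ by $e^{2\pi i/k_j}$ (\cite{Ph}, \cite[\S9]{Mi}).
\item[(B)] A contractible open manifold of dimension at least $5$ which is simply connected at infinity is diffeomorphic to a Euclidean space \cite{St}.
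\item[(C)] A submersion whose fibres are all diffeomorphic to a Euclidean space is a fibration \cite[Corollary 31]{Me}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Let $F$ be as in Example \ref{ex:six}, and let $0<\epsilon'<\delta<\epsilon<1/2$. The map $(x,z,w)\mapsto(z/|z|,x/z,F)$ is a diffeomorphism
\begin{equation}\label{eq:model}
\Sp_\epsilon\setminus\{z=0\}\simeq\Sp^1\times\big\{(u,t)\in\C^m\times\C\mid|P(u)-t|<\epsilon\big\},
\end{equation}
under which $F$ becomes $t$.

\medskip
\noindent\emph{The monodromy of $P$.}
The polynomial $P$ vanishes on $\{u_4=0\}$. Outside this hyperplane we may replace $(u_1,u_2,u_3)$ by the coordinates $y=(u_1,u_2,1+u_3u_4)$, and then
$$P-1=u_4(y_1^2+y_2^3)-y_3^5 .$$
Rescaling the $y_j$ shows that $(u_4,P-1)$ is a fibration over $\C^*\times\C^*$ with fibre $\Gamma\times\C^{m-4}$. In particular $P$ is a fibration over $\C\setminus\{0,1\}$. Put $\omega=\omega_1\omega_2=-\omega_2$. The loops in the two factors act on $H_2(\Gamma)$ by $\omega^{-1}$ and by $\omega\omega_3$. By (A), $\omega$ has order $6$, the endomorphism $\omega-1=\omega^2$ is invertible, and $\omega$ and $\omega\omega_3$ generate a group of order $30$.

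\medskip
\noindent\emph{Claim: if $\Omega\subset\C$ is open and convex and contains $0$, then $N=P^{-1}(\Omega)$ is diffeomorphic to $\R^{2m}$.}

Put $N^*=N\setminus\{u_4=0\}$. Rescaling $y_1$ and $y_2$ shows that $u_4:N^*\to\C^*$ is a fibration. If $1\in\Omega$, its fibre is contractible, by weighted homotheties in $y$. If $1\notin\Omega$, its fibre has the homotopy type of $\Gamma$, with monodromy $\omega^{-1}$. In both cases $u_4$ induces an isomorphism on $\pi_1$ and, by the Wang sequence, on homology.

The open set $N$ contains the whole hyperplane $\{u_4=0\}$, and a meridian of it generates $\pi_1(N^*)$. So $N$ is simply connected. By the Thom isomorphism, $H_*(N,N^*)$ is $\Z$ in degree $2$ and zero otherwise, and it maps isomorphically onto $H_1(N^*)$. So $N$ is contractible.

Finally, $N$ is Stein, so it has a Morse exhaustion function with indices at most $m$. Hence $N$ is obtained from any regular superlevel set by attaching cells of dimension at least $m\geq3$. These sets are therefore connected and simply connected, and (B) proves the claim.

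\medskip
\noindent\emph{Proof of a).}
We omit the factor $\Sp^1$ of \eqref{eq:model} and write $t=\tau e^{i\theta}$. The fibre of $\Phi_F$ over $e^{i\theta}$ projects submersively onto $P^{-1}(\Omega)$, where $\Omega$ is the open $\epsilon$-neighbourhood of the ray $\R_{>0}\,e^{i\theta}$. The fibres of this projection are open intervals. By the claim and (C), each fibre of $\Phi_F$ is diffeomorphic to $\R^{2m+1}$. By (C) again, the submersion $\Phi_F$ is a fibration.

For $\Phi_{[\delta,r]}$ we apply Lemma \ref{lem:complete} a), with $Q$ a point and any $\Theta$, to
$$Z=\big\{(u,\tau,\theta)\in\C^m\times[\delta,r]\times\R\mid|P(u)-\tau e^{i\theta}|<\epsilon\big\}.$$
Let $q:Z\to\mathcal N$ be the surjection which forgets $\tau$. Its fibres are intervals. Let $\mathcal N_\delta$ and $\mathcal N_r$ be the images of $\{\tau=\delta\}$ and $\{\tau=r\}$, which are disjoint open subsets of $\mathcal N$. The function $\theta$ is a fibration on $\mathcal N$ and on $\mathcal N_\delta$ by the claim and (C), since $\delta<\epsilon$. It is a fibration on $\mathcal N_r$ because $P$ is one over $\C\setminus\{0,1\}$. Choose complete lifts $\xi$, $\xi_\delta$, $\xi_r$ on these three manifolds.

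Let $K\subset Z_\Theta$ be compact. For $s=\delta,r$, choose a compact union $C_s\subset\mathcal N_s$ of trajectories of $\xi_s$ whose interior in $\mathcal N_\Theta$ contains $q(K\cap\{\tau=s\})$. After a modification on a compact set, $\xi$ equals $\xi_s$ on $C_s$ and is still complete.

The compact set $K\setminus q^{-1}(\mathring C_s)$ misses $\{\tau=s\}$. Hence there are smooth functions $\tau_-<\tau_+$ on $\mathcal N$, with graphs in $Z\setminus\partial Z$, such that
$$
\tau>\tau_-\ \text{ on }K\setminus q^{-1}(\mathring C_\delta),\qquad
\tau<\tau_+\ \text{ on }K\setminus q^{-1}(\mathring C_r).
$$
Indeed, constants do this locally, and the conditions are convex. Lift $\xi$ to a field on $Z$ tangent to $\partial Z$ and to the two graphs.

A trajectory through $K$ lies over a compact trajectory $C$ of $\xi$. Either $C\subset C_r$, and the fibres of $q$ over $C$ contain their upper end $\tau=r$. Or $C\cap C_r=\emptyset$, and the trajectory stays below $\tau_+$. The same holds at the lower end. So the trajectory stays in a compact subset of $Z$, and $K$ is carried. This proves a).

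\medskip
\noindent\emph{Proof of b) and c).}
For a connected manifold $V$, let $o(V)$ be the order of the image of $\pi_1(V)$ in the automorphism group of $\pi_2(V)$. It is a homotopy invariant. Put $V(s,\eta)=\Sp_\eta\cap\{|F|=s\}$.

Suppose $\eta<\min(s,|s-1|)$. By \eqref{eq:model} and the local triviality of $P$, the manifold $V(s,\eta)$ is homotopy equivalent to $\Sp^1\times P^{-1}(\Sp^1_s)$. The latter fibres over the aspherical space $\Sp^1\times\C^*\times\Sp^1_s$ with fibre $\Gamma\times\C^{m-4}$. So its $\pi_2$ is $H_2(\Gamma)$, and $\pi_1$ acts by the monodromy. As $\Sp^1_s$ surrounds $1$ exactly when $s>1$, we get
$$o(V(s,\eta))=6\ \text{ if }s<1,\qquad o(V(s,\eta))=30\ \text{ if }s>1 .$$

The inner boundaries $V(\delta,\epsilon')$ of $\check\phi_0$ and $V(1/\delta,\epsilon')$ of $\check\phi_\infty$ thus have invariants $6$ and $30$, which proves c). The outer boundary $V(\delta,\epsilon)$ of $\check\phi_0$ fibres over a torus with fibre $\R^{2m}$, so its invariant is $1$. But $Y_{[\delta,r]}$ has the boundary component $V(r,\epsilon)$, with invariant $30$. This proves b).
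\end{proof}

For this germ, Theorem \ref{th:main} a) gives $\Phi_{[\delta,r)}\simeq\phi_0$ for each fixed $r\geq2$. So $\Phi_{[\delta,r]}$ and $\check\phi_0$ are two inequivalent ways of adding a boundary component to the same fibration. This cannot happen for a semitame germ in two variables, by Proposition \ref{prop:bif} b). We do not know whether it can happen for $n=3$, $4$ or $5$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
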